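\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}\newcommand{\Kc}{\mathcal K}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\bm}{\bar m}\newcommand{\bh}{\bar h}
\numberwithin{equation}{section}
\title{On the twist spectra of modular invariant partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kaidi and Perlmutter showed that the partition function of a rational conformal field theory is determined by its spectrum of twists up to $c/12$, and asked whether this holds without rationality. Their question on modular functions is settled in this paper. A nonzero modular invariant series with discrete spectrum, integer coefficients and an arbitrarily large twist gap is constructed. It is deduced that, for every $c>1$, distinct compact unitary partition functions can have the same primaries below any prescribed twist. It is also proved that determinacy is restored when the twist threshold tends to infinity with the spin, however slowly. The constructions use fixed point arguments for Poincar\'e series of weight one half.
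\end{abstract}
\maketitle

\section{Introduction}
This paper decides how much of the low-twist spectrum is needed to determine a modular invariant partition function. We begin by recalling the question and the known cases, and then give the main theorem and the method of proof.

A weakly holomorphic modular function is determined by its terms with nonpositive exponents. The partition function of a holomorphic vertex operator algebra of central charge $c$ is therefore fixed by the states of weight at most $c/24$. For a full conformal field theory, a natural replacement for the weight is the twist $2\min(h,\bh)$ of a primary of weights $(h,\bh)$. Kaidi and Perlmutter asked whether the spectrum with twist at most $c/12$ determines the remaining spectrum \cite[Section 2.1, Q1]{KP}. By taking the difference of two partition functions, they reformulated this as follows: is there a nonzero modular invariant function
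\begin{equation}\label{eq:question}
 F=\sum_{m,\bm}a(m,\bm)\,q^m\bar q^{\bm},\qquad a(m,\bm)\in\Z,
\end{equation}
whose real exponents $m,\bm$ are bounded below by a positive number?

They proved that there is none when the exponents are half-integers, or when $F$ is built from finite-dimensional integral vector-valued modular forms \cite[Theorems 2.1 and 3.1]{KP}. The second result assumed the unbounded denominators conjecture, since proved by Calegari, Dimitrov and Tang \cite{CDT}. This gives twist determinacy for rational theories. The irrational case was left open.

Two weaker forms of nondeterminacy are known. Adding a partition function of central charge at most one changes only the spectrum with twist at least $(c-1)/12$ \cite{KM,KP}. Such an addition always begins below twist $c/12$. There are also series \eqref{eq:question} in which the sums $m+\bm$ are all positive \cite{KP}. These examples concern the dimension rather than the twist.

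We call a modular invariant sum of Virasoro characters a compact unitary partition function if it has a unique vacuum, a discrete spectrum, integer spins and nonnegative integer multiplicities. The precise definition is in Section~\ref{sec:notation}. Our results are collected in the following theorem.

\begin{theorem}\label{thm:main}
Let $c>1$.
\begin{enumerate}
\item For every $T>0$ there is a nonzero modular invariant series \eqref{eq:question} with $m-\bm\in\Z$ and $m,\bm\ge T$ in every term. The sum of $|a(m,\bm)|$ over $m+\bm\le R$ is finite and is bounded by a polynomial in $R$.
\item For every $T>0$ and every positive integer $K$ there are $K$ distinct compact unitary partition functions of central charge $c$ which have the same primaries of twist at most $T$. All their nonvacuum primaries have twist at least $(c-1)/24$.
\item Two compact unitary partition functions of central charge $c$ are equal if, for every $T$, their multiplicities differ at only finitely many pairs $(h,\bh)$ of twist at most $T$.
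\item Let $g:\Z_{\ge0}\to(0,\infty)$ be nondecreasing. The multiplicities of the primaries with $2\min(h,\bh)\le g(|h-\bh|)$ determine every compact unitary partition function of central charge $c$ if and only if $g$ is unbounded.
\end{enumerate}
\end{theorem}

Part (1) answers the question about \eqref{eq:question}. Part (2) shows that twist determinacy fails at $c/12$, and at every higher constant threshold, even when positivity and a twist gap are imposed. The theorem concerns partition functions. We do not claim that the spectra in part (2) carry operator products.

Our starting point is the Poincar\'e series of Maloney and Witten \cite{MW}, whose spectral density was computed by Keller and Maloney \cite{KM}. That density is continuous, and it can be negative \cite{BOSW}. Positivity can be restored by adding light primaries, as in Benjamin, Collier and Maloney \cite{BCM}, or by adding heavy states, as in Di~Ubaldo and Perlmutter \cite{DP}. We use the first of these devices in Section~\ref{sec:unitary}. The proof of part (3) uses the double lightcone limit from the study of twist accumulation \cite{CLWY,PQR}.

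The additional ingredient is an exact discretization. The Poincar\'e series of a seed consists of the seed and a continuous tail, and the tail is small when the seed oscillates rapidly. We take the seed to be the difference between an integer-valued step function and the tail itself. This is a fixed point equation, and its solution gives a function of weight $1/2$ whose density is the step function. Multiplication by $4\pi\operatorname{Im}\tau$ differentiates the density, producing integer point masses in weight $-1/2$. Multiplication by $|\eta|^2$ then gives weight zero and a twist gap.

Section~\ref{sec:notation} introduces the notation. Section~\ref{sec:criterion} establishes a general modularity criterion for spectral densities. Sections~\ref{sec:series} and~\ref{sec:unitary} apply it to prove parts (1) and (2). Section~\ref{sec:unbounded} proves parts (3) and (4), and Section~\ref{sec:questions} records some remaining problems.

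\section{Notation and conventions}\label{sec:notation}
This section describes the series, spectral densities and partition functions that we use. The main symbols are listed in Table~\ref{tab:notation}.

Write $\tau=u+iy$ with $y>0$. Put $q^m=e^{2\pi im\tau}$ and $\bar q^{\bm}=e^{-2\pi i\bm\bar\tau}$. Let $\Gamma=\mathrm{PSL}_2(\Z)$, and let $\Gamma_\infty$ be its subgroup of translations. We say that a function $f$ has \emph{weight} $w$ if $y^wf$ is $\Gamma$-invariant. The classical functions
\[
 |\eta|^2=\Bigl|q^{1/24}\sum_{n\in\Z}(-1)^nq^{n(3n-1)/2}\Bigr|^2,\qquad
 \Theta=\sum_{k,l\in\Z}q^{(k+l)^2/4}\bar q^{(k-l)^2/4}
\]
have weight $1/2$. The first has no zeros, and the second has constant term $1$.

For a point $p=(x,j)\in\R\times\Z$, set
\[
 m=x+\max(j,0),\qquad \bm=x+\max(-j,0),\qquad \Delta=m+\bm=2x+|j|.
\]
Thus $x=\min(m,\bm)$ and $j=m-\bm$. Primed letters denote the same quantities for a point $p'$. With $\partial=\partial/\partial x$, we have
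\begin{equation}\label{eq:monomial}
 e_p:=q^m\bar q^{\bm}=e^{2\pi iju-2\pi\Delta y},\qquad \partial e_p=-4\pi y\,e_p.
\end{equation}

Let $\Omega=(0,\infty)\times\Z$, with the product $dp$ of Lebesgue and counting measure. On $\Omega$ put $\omega=\Delta/\sqrt{m\bm}$, so that
\begin{equation}\label{eq:omega}
 2\le\omega\le2\sqrt{1+|j|/x}.
\end{equation}
If $\rho$ is a measurable function on $\Omega$ with $|\rho|\le C\omega e^{C\sqrt\Delta}$ for some $C$, then
\[
 \Lc(\rho)=\int_\Omega\rho(p)e_p\,dp
\]
converges absolutely. It determines $\rho$ almost everywhere, by uniqueness of Fourier coefficients and of Laplace transforms.

A \emph{discrete series} is a sum $\sum_pa_pe_p$ in which $x$ is bounded below, only finitely many terms have $\Delta\le R$ for each $R$, and $\sum_p|a_p|e^{-\varepsilon\Delta}<\infty$ for all $\varepsilon>0$. Its coefficients are determined by its sum. It is \emph{integral} if every $a_p$ is an integer. It has \emph{polynomial growth} if $\sum_{\Delta\le R}|a_p|$ is bounded by a polynomial in $R$. Both properties are preserved by products, and lower bounds for $x$ add under multiplication.

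Fix $c>1$ and put $A=(c-1)/24$. The irreducible Virasoro characters are $\chi_0=(1-q)q^{-A}/\eta$ and $\chi_h=q^{h-A}/\eta$ for $h>0$. A \emph{compact unitary partition function} is a $\Gamma$-invariant function
\[
 Z=\sum_{h,\bh\ge0,\ h-\bh\in\Z}N(h,\bh)\,\chi_h\overline{\chi_{\bh}},
 \qquad N(h,\bh)\in\Z_{\ge0},\quad N(0,0)=1,
\]
such that $\sum N(h,\bh)e^{-\varepsilon(h+\bh)}<\infty$ for all $\varepsilon>0$. Then $|\eta|^2Z$ is a discrete series of weight $1/2$. A primary with $h,\bh>0$ contributes the monomial $e_p$ with $(m,\bm)=(h-A,\bh-A)$, and its twist is $2(x+A)$. The vacuum contributes
\begin{equation}\label{eq:vacuum}
 v=e_{(-A,0)}+e_{(1-A,0)}-e_{(-A,1)}-e_{(-A,-1)}.
\end{equation}

\begin{table}[ht]
\caption{Main symbols}\label{tab:notation}
\small
\begin{tabular}{ll}\toprule
Symbol & Meaning\\\midrule
$p=(x,j)$, $e_p$ & A point of $\R\times\Z$ and the corresponding monomial.\\
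$m,\bm,\Delta$ & The two exponents of $e_p$ and their sum.\\
$\Omega,\omega,\Lc$ & The region $x>0$, the function $\Delta/\sqrt{m\bm}$ and the transform of a density.\\
$A,v$ & The number $(c-1)/24$ and the vacuum contribution.\\
$\kappa,\Kc_r$ & The kernel and the integral operators of Section~\ref{sec:criterion}.\\
$\Psi,F_0$ & The series of weights $-1/2$ and $0$ constructed in Section~\ref{sec:series}.\\
\bottomrule
\end{tabular}
\end{table}

\section{A modularity criterion}\label{sec:criterion}
In this section we attach to each seed of total mass zero a density which completes it to a function of weight $1/2$. The kernel is that of \cite{KM}. For seeds of mass zero no regularization is required, and we give a direct proof with the uniform estimates needed later.

\subsection{The criterion}
Let $C(z)=\cos(4\pi\sqrt z)$, an entire function of $z$. For $p\in\R\times\Z$, $p'\in\Omega$ and $n\ge1$, define
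\begin{align}
 C_n(p,p')&=C(mm'/n^2)\,C(\bm\bm'/n^2),\notag\\
 \kappa(p,p')&=2\sum_{n\ge1}\frac{\Kl(j,j';n)}{n}\bigl(C_n(p,p')-1\bigr).\label{eq:kappa}
\end{align}
Here $\Kl(j,j';n)=\sum_{ad\equiv1\ (n)}e^{2\pi i(ja+j'd)/n}$ is the Kloosterman sum. We use only that it is real, has absolute value at most $n$, and equals $1$ for $n=1$. For $r\in\{1,2\}$ and $\sigma\in L^1(\Omega)$, put
\[
 (\Kc_r\sigma)(p')=\frac1{\sqrt{m'\bm'}}\int_\Omega\sigma(p)\,\partial^r\kappa(p,p')\,dp.
\]
The derivative $\partial$ always acts on $p$.

\begin{theorem}\label{thm:criterion}
\leavevmode
\begin{enumerate}
\item For $r\in\{1,2\}$ and $\sigma\in L^1(\Omega)$, the function
\[
 \int_\Omega\sigma(p)\,\partial^re_p\,dp+\Lc(\Kc_r\sigma)
\]
has weight $1/2$, and
\begin{equation}\label{eq:Kbound}
 |\Kc_r\sigma|\le\frac{(300\Delta)^r}{\sqrt{m\bm}}\,\|\sigma\|_1.
\end{equation}
\item For $p=(x,j)\in\R\times\Z$ and $p^\circ=(0,j)$, the function
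\[
 e_p-e_{p^\circ}+\int_\Omega\frac{\kappa(p,p')-\kappa(p^\circ,p')}{\sqrt{m'\bm'}}\,e_{p'}\,dp'
\]
has weight $1/2$.
\end{enumerate}
\end{theorem}

We estimate the kernel in Lemma~\ref{lem:kernel} and expand the relevant Poincar\'e series in Lemma~\ref{lem:poincare}. The theorem is deduced in Subsection~\ref{sub:proof}.

\subsection{The kernel}
\begin{lemma}\label{lem:kernel}
Let $b\ge0$ and $x\ge-b$. For arbitrary real $m',\bm'>0$, put
\[
 B_n=C(-bm'/n^2)\,C(-b\bm'/n^2).
\]
Then, for $r\ge1$,
\begin{equation}\label{eq:Cbounds}
 |C_n-1|\le\frac{8\pi^2(|m|+|\bm|)\Delta'}{n^2}B_n,\qquad
 |\partial^rC_n|\le\Bigl(\frac{8\pi^2\Delta'}{n^2}\Bigr)^rB_n.
\end{equation}
The series \eqref{eq:kappa} converges and may be differentiated termwise. Locally uniformly in $p$, the functions $\kappa$, $\partial\kappa$ and $\partial^2\kappa$ are bounded by $C'\Delta'e^{C'\sqrt{\Delta'}}$ for some $C'$. If $x\ge0$, then $|\partial^r\kappa|\le(300\Delta')^r$ for $r=1,2$.
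\end{lemma}
\begin{proof}
For real $z\ge-a$ with $a\ge0$, we have $|C(z)|\le C(-a)=\cosh(4\pi\sqrt a)$. The identity
\[
 \frac{dC}{dz}(z)=-8\pi^2\int_0^1C(t^2z)\,dt
\]
gives by induction $|C^{(k)}(z)|\le(8\pi^2)^kC(-a)$ for $z\ge-a$. The second inequality in \eqref{eq:Cbounds} follows from the Leibniz rule. The first follows by integrating along the segment from $(0,0)$ to $(m,\bm)$.

Since $B_n\le e^{8\pi\sqrt{b\Delta'}}$, these inequalities give the assertions on convergence and growth. For $x\ge0$ we may take $b=0$, and then
\[
 |\partial^r\kappa|\le2\zeta(2r)(8\pi^2\Delta')^r\le(300\Delta')^r.\qedhere
\]
\end{proof}

\subsection{The Poincar\'e series}
Put $f_p=y^{1/2}e_p$, and for $r\in\{1,2\}$ define
\[
 Q_p^r(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\partial^rf_p)(\gamma\tau).
\]
By \eqref{eq:monomial}, $|\partial^rf_p|=(4\pi)^ry^{r+1/2}e^{-2\pi\Delta y}$. For fixed $\tau$, the numbers $\operatorname{Im}\gamma\tau$ are bounded. The sum is therefore dominated by a multiple of the Eisenstein series with exponent $r+1/2>1$. This holds uniformly for $p\in\Omega$, and locally uniformly for $p\in\R\times\Z$. In particular, $Q_p^r$ is $\Gamma$-invariant.

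\begin{lemma}\label{lem:poincare}
For $p\in\R\times\Z$ and $r\in\{1,2\}$,
\begin{equation}\label{eq:expansion}
 y^{-1/2}Q_p^r=\partial^re_p+\int_\Omega\frac{\partial^r\kappa(p,p')}{\sqrt{m'\bm'}}\,e_{p'}\,dp'.
\end{equation}
\end{lemma}
\begin{proof}
The identity coset contributes the first term. The other cosets are represented by matrices $\gamma=\left(\begin{smallmatrix}a&*\\n&d\end{smallmatrix}\right)$ with $n\ge1$ and $\gcd(n,d)=1$. Put $z=\tau+d/n$. Then $\gamma\tau=a/n-1/(n^2z)$, and
\[
 f_p(\gamma\tau)=\frac{y^{1/2}}n\,e^{2\pi ija/n}H(z),\qquad
 H(z)=\frac1{|z|}\exp\Bigl(-\frac{2\pi im}{n^2z}+\frac{2\pi i\bm}{n^2\bar z}\Bigr).
\]
For $\operatorname{Re}s>0$ and real $a_0$, termwise integration gives
\[
 \int_0^\infty e^{-2\pi st}C(a_0t)\,\frac{dt}{\sqrt t}=(2s)^{-1/2}e^{-2\pi a_0/s}.
\]
Applying this with $s=-iz$ and with its complex conjugate, we obtain
\[
 H(z)=2\int_0^\infty\!\!\int_0^\infty C_n(p,p')\,e^{2\pi i(m'z-\bm'\bar z)}\,\frac{dm'\,d\bm'}{\sqrt{m'\bm'}}.
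\]
In this formula $\xi=m'-\bm'$ is an arbitrary real number. We differentiate $r$ times and change variables to $\xi$ and $x'=\min(m',\bm')$. The Jacobian is one, so
\[
 \partial^rH(t+iy)=\int_\R\varphi(\xi)e^{2\pi i\xi t}\,d\xi,\qquad
 \varphi(\xi)=2\int_0^\infty\frac{\partial^rC_n}{\sqrt{m'\bm'}}\,e^{-2\pi\Delta'y}\,dx'.
\]

By \eqref{eq:Cbounds}, the last integrand is bounded by a constant times
\[
 \sqrt{1+|\xi|/x'}\;e^{-\pi(2x'+|\xi|)y}.
\]
Hence $\varphi$ is continuous and decays exponentially. On the other hand, $\partial H=-4\pi yH/(n^2|z|^2)$, so $\partial^rH(t+iy)=O(|t|^{-3})$. The Poisson summation formula \cite[Chapter VII, Corollary 2.6]{SW} therefore applies and gives
\[
 \sum_{l\in\Z}\partial^rH(\tau+d/n+l)=\sum_{j'\in\Z}\varphi(j')\,e^{2\pi ij'(u+d/n)}.
\]
The residue of $a$ modulo $n$ is inverse to that of $d$. Summation over $d$ modulo $n$ thus produces $\Kl(j,j';n)$. Summation over $n$, which is absolutely convergent by \eqref{eq:Cbounds}, gives \eqref{eq:expansion}.
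\end{proof}

\subsection{Proof of the criterion}\label{sub:proof}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The bound \eqref{eq:Kbound} follows from Lemma~\ref{lem:kernel}. For (1), multiply \eqref{eq:expansion} by $\sigma(p)$ and integrate over $\Omega$. The bounds above are uniform in $p\in\Omega$, so Fubini's theorem applies. For (2), integrate \eqref{eq:expansion} with $r=1$ along the segment from $p^\circ$ to $p$.
\end{proof}

\section{An integral series with a twist gap}\label{sec:series}
We construct a function of weight $1/2$ whose density is an integer-valued step function. The jumps of this density give an integral series of weight $-1/2$, from which part (1) of Theorem~\ref{thm:main} follows.

\subsection{The step functions}
For $k\ge0$ and $j\in\Z$, divide $[k,k+1]\times\{j\}$ into
\[
 N_{k,j}=10^5(k+1)^2(|j|+1)^3
\]
intervals of equal length. For each resulting interval $J$, put
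\[
 W_J=\int_J\omega\,dx,\qquad L_J=\bigl\lceil W_J/|J|\bigr\rceil.
\]
By \eqref{eq:omega}, the integral of $\omega$ over $[k,k+1]\times\{j\}$ is at most $2+4\sqrt{|j|}\le4(|j|+1)$. Consequently,
\begin{equation}\label{eq:fine}
 \sum_J|J|W_J\le4\cdot10^{-5}\,\zeta(2)\bigl(2\zeta(2)-1\bigr)<2\cdot10^{-4}.
\end{equation}
Since $\omega\ge2$, we also have $W_J\le L_J|J|\le2W_J$.

Let $\mathcal B$ be the closed unit ball of the real space $L^\infty(\Omega)$. For $\theta\in\mathcal B$, put $\mu_J(\theta)=\int_J\omega\theta\,dx$, so that $|\mu_J(\theta)|\le L_J|J|$. Define $s_\theta$ on $J$ to be $L_J$ on the initial subinterval of length
\[
 \tfrac12\bigl(|J|+\mu_J(\theta)/L_J\bigr),
\]
and $-L_J$ on the rest of $J$. For $\theta,\tilde\theta\in\mathcal B$, this gives
\begin{equation}\label{eq:step}
 \int_Js_\theta=\int_J\omega\theta,\qquad
 \int_J|s_\theta|\le2W_J,\qquad
 \int_J|s_\theta-s_{\tilde\theta}|=|\mu_J(\theta)-\mu_J(\tilde\theta)|.
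\end{equation}

\subsection{The fixed point}
\begin{proposition}\label{prop:step}
There is $\theta\in\mathcal B$ such that $\Lc(s_\theta)$ has weight $1/2$.
\end{proposition}
\begin{proof}
Define
\[
 \sigma_\theta(x,j)=-\int_0^x(s_\theta-\omega\theta)(t,j)\,dt.
\]
By \eqref{eq:step}, this function vanishes at the endpoints of every $J$. On $J$ we therefore have
\[
 |\sigma_\theta|\le3W_J,\qquad
 |\sigma_\theta-\sigma_{\tilde\theta}|\le2W_J\|\theta-\tilde\theta\|_\infty.
\]
Put $\Lambda\theta=\omega^{-1}\Kc_1\sigma_\theta$. Equations \eqref{eq:Kbound} and \eqref{eq:fine} give
\[
 \|\Lambda\theta\|_\infty\le300\cdot6\cdot10^{-4}<1,\qquad
 \|\Lambda\theta-\Lambda\tilde\theta\|_\infty\le300\cdot4\cdot10^{-4}\,\|\theta-\tilde\theta\|_\infty.
\]
Thus $\Lambda$ is a contraction of $\mathcal B$. Let $\theta$ be its fixed point, so that $\Kc_1\sigma_\theta=\omega\theta$. Integration by parts on each $J$ gives
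\[
 \int_\Omega\sigma_\theta\,\partial e_p\,dp=\Lc(s_\theta)-\Lc(\omega\theta).
\]
The function of weight $1/2$ in Theorem~\ref{thm:criterion}(1) is therefore $\Lc(s_\theta)$.
\end{proof}

\subsection{The series of weight zero}
\begin{corollary}\label{cor:series}
For every $T>0$ there is a nonzero integral discrete series of weight zero and polynomial growth, all of whose terms have $x\ge T$.
\end{corollary}
\begin{proof}
Let $\theta$ be as in Proposition~\ref{prop:step}, and put $\Psi=4\pi y\,\Lc(s_\theta)$. This function has weight $-1/2$. It is nonzero because $s_\theta\ne0$. Let $p_J^-$ and $p_J^+$ be the endpoints of $J$, and let $p_J$ be the point at which $s_\theta$ passes from $L_J$ to $-L_J$. By \eqref{eq:monomial},
\[
 \Psi=\sum_JL_J\bigl(e_{p_J^-}-2e_{p_J}+e_{p_J^+}\bigr).
\]
For $J\subset[k,k+1]\times\{j\}$ we have $L_J\le8(|j|+1)N_{k,j}$. Hence $\Psi$ is an integral discrete series of polynomial growth, supported in $x\ge0$.

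The series $|\eta|^2$ is integral, has polynomial growth and is supported in $x\ge1/24$. It follows that
\[
 F_0=|\eta|^2\Psi
\]
is a nonzero integral discrete series of weight zero and polynomial growth, supported in $x\ge1/24$. Any power $F_0^l$ with $l\ge24T$ has the required properties.
\end{proof}

This proves Theorem~\ref{thm:main}(1).

\section{Unitary partition functions with the same low-twist spectrum}\label{sec:unitary}
The series just constructed has coefficients of both signs. To add it to a partition function without losing positivity, we need a spectrum which already contains its negative terms. We obtain such a spectrum by discretizing a rapidly growing positive density.

\begin{proposition}\label{prop:contain}
Let $D_0=\sum_pd_pe_p$ be a discrete series of polynomial growth, with $d_p\in\Z_{\ge0}$, supported in $x\ge1$. There is a discrete series $G$ with nonnegative integer coefficients, supported in $x\ge-A/2$, such that $v+D_0+G$ has weight $1/2$.
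\end{proposition}

\subsection{A positive density}
Put $p_*=(-A/2,0)$, and define a function on $\Omega$ by
\[
 \Phi=C(-Am/2)\,C(-A\bm/2)-1.
\]
Since $\max(m,\bm)\ge\Delta/2$, we have $\Phi\ge\cosh(2\pi\sqrt{A\Delta})-1$. Hence, for every $k\ge0$,
\begin{equation}\label{eq:dominates}
 \Delta(1+\Delta)^k=O_k(\Phi),\qquad (1+\Delta)^k=O_k\bigl(\Phi/\sqrt{m\bm}\bigr).
\end{equation}
The second estimate follows from the first and $\sqrt{m\bm}\le\Delta/2$. Implied constants in this section may depend on $A$. Put
\[
 v^\circ=2e_{(0,0)}-e_{(0,1)}-e_{(0,-1)},
\]
which is obtained from \eqref{eq:vacuum} by replacing each $p$ by $p^\circ$.

\begin{lemma}\label{lem:background}
There is a constant $M_0$ with the following property. For every $M\ge0$ there is a real density $\rho_M$ such that
\begin{equation}\label{eq:background}
 v-v^\circ+M(e_{p_*}-1)+\Lc(\rho_M)
\end{equation}
has weight $1/2$, and
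\[
 \rho_M\ge(M/2-M_0)\,\frac{\Phi}{\sqrt{m\bm}},\qquad
 |\rho_M|\le C_M\,\omega e^{C_M\sqrt\Delta}
\]
for some $C_M$.
\end{lemma}
\begin{proof}
Extend $\kappa$ linearly in its first argument to finite sums of monomials. Note that $\kappa((0,0),p')=0$. By Theorem~\ref{thm:criterion}(2), the function \eqref{eq:background} has weight $1/2$ if
\[
 \rho_M(p')=\frac{M\kappa(p_*,p')+\kappa(v,p')-\kappa(v^\circ,p')}{\sqrt{m'\bm'}}.
\]
The upper bound follows from Lemma~\ref{lem:kernel}.

The power series of $\Phi$ in $m,\bm$ has nonnegative coefficients and no constant term. Therefore $0\le C_n(p_*,p')-1\le\Phi(p')/n^2$, with equality on the right for $n=1$. This gives
\[
 \kappa(p_*,p')\ge2\bigl(2-\zeta(2)\bigr)\Phi(p')\ge\Phi(p')/2.
\]

The term $n=1$ of $\kappa(v,p')$ is
\[
 2\bigl(C(-Am')-C((1-A)m')\bigr)\bigl(C(-A\bm')-C((1-A)\bm')\bigr).
\]
Both factors are nonnegative. By \eqref{eq:Cbounds} with $b=A$, the sum of the terms with $n\ge2$ is
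\[
 O\bigl(\Delta'\,C(-Am'/4)\,C(-A\bm'/4)\bigr).
\]
This is $O(\Phi(p'))$. For $\Delta'\le1$ the assertion follows from \eqref{eq:dominates}. For $\Delta'\ge1$ it follows because $\Phi+1=O(\Phi)$ there, and because $C(-Az/2)/C(-Az/4)$ is bounded below by a positive multiple of $1+z$ for $z\ge0$. Finally, $\kappa(v^\circ,p')=O(\Delta')=O(\Phi(p'))$ by \eqref{eq:Cbounds} with $b=0$. These estimates prove the lower bound.
\end{proof}

\subsection{The discretization}
We use an elementary form of Taylor's formula. Let $\mu$ be a probability measure on a compact interval $I$, with barycenter $x_I$. Writing $t_+=\max(t,0)$, define
\begin{equation}\label{eq:sigmaI}
 \sigma_I(x)=(x-x_I)_+-\int_I(x-t)_+\,d\mu(t).
\end{equation}
This function vanishes outside $I$ and satisfies $|\sigma_I|\le|I|$. For every twice continuously differentiable $f$,
\begin{equation}\label{eq:taylor}
 f(x_I)-\int_If\,d\mu=\int_I\sigma_I(x)f''(x)\,dx.
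\end{equation}
Indeed, both sides vanish for affine $f$, and the identity follows by integrating twice by parts.

\begin{proof}[Proof of Proposition~\ref{prop:contain}]
We first spread out the terms of $D_0$. Choose $B>0$ such that $\sum_pd_p\ell_p^2<\infty$, where $\ell_p=(1+\Delta)^{-B}<1$. Replace the mass $d_p$ at $p=(x,j)$ by the same mass distributed uniformly over $[x-\ell_p,x+\ell_p]\times\{j\}$. Let $\delta$ be the resulting density on $\Omega$. It is bounded by a polynomial in $\Delta$. By \eqref{eq:taylor}, there is $\sigma_0\in L^1(\Omega)$ such that
\begin{equation}\label{eq:spread}
 D_0-\Lc(\delta)=\int_\Omega\sigma_0\,\partial^2e_p\,dp,\qquad
 \|\sigma_0\|_1\le4\sum_pd_p\ell_p^2.
\end{equation}

Put $R=300^2(\|\sigma_0\|_1+1)$, and let $\mathcal B_R$ be the closed ball of radius $R$ in real $L^\infty(\Omega)$. For $\theta\in\mathcal B_R$, define
\begin{equation}\label{eq:rhotheta}
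 \rho^\theta=\rho_M+\Delta\omega\theta-\delta.
\end{equation}
By Lemma~\ref{lem:background} and \eqref{eq:dominates}, we can fix a positive integer $M$ such that
\begin{equation}\label{eq:large}
 \rho^\theta\ge27(1+\Delta)^3\quad\text{almost everywhere, for all }\theta\in\mathcal B_R.
\end{equation}

Starting at $x=0$, divide each half-line of $\Omega$ into consecutive intervals $I$ with $\int_I\rho^\theta\,dx=1$. Let $p_I=(x_I,j)$ be the barycenter of $\rho^\theta dx$ on $I$, and put
\[
 G_\theta=\sum_Ie_{p_I}.
\]
By \eqref{eq:large}, $|I|\le1$, so $1+\Delta$ varies on $I$ by a factor of at most $3$. Using \eqref{eq:large} again, we obtain $|I|\le(1+\Delta)^{-3}$ at every point of $I$. The upper bound in Lemma~\ref{lem:background} shows that the number of $p_I$ with $\Delta\le R'$ is $e^{O(\sqrt{R'})}$ as $R'\to\infty$. Thus $G_\theta$ is a discrete series.

Let $\sigma_\theta$ be the sum of the functions \eqref{eq:sigmaI} for these intervals. Then
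\begin{equation}\label{eq:atoms}
 G_\theta-\Lc(\rho^\theta)=\int_\Omega\sigma_\theta\,\partial^2e_p\,dp,\qquad
 |\sigma_\theta|\le(1+\Delta)^{-3}.
\end{equation}
Since
\[
 \int_\Omega(1+\Delta)^{-3}dp=\sum_{j\in\Z}\frac1{4(1+|j|)^2}<1,
\]
we have $\|\sigma_\theta\|_1\le1$. By \eqref{eq:Kbound}, the formula
\[
 \Lambda\theta=(\Delta\omega)^{-1}\Kc_2(\sigma_\theta+\sigma_0)
\]
defines a map from $\mathcal B_R$ to itself.

We claim that $\Lambda$ is continuous for the weak$^*$ topology. This topology is metrizable on $\mathcal B_R$, so it suffices to consider a convergent sequence $\theta_k\to\theta$. On each half-line, the densities $\rho^{\theta_k}$ are dominated by a fixed locally integrable function. Their integrals against bounded functions of compact support converge to those of $\rho^\theta$. The primitive of $\rho^\theta$ is continuous and strictly increasing. Hence the endpoints of each successive interval converge, and so does its barycenter. The formula
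\[
 \sigma_\theta(x,j)=\sum_I(x-x_I)_+-\int_0^x(x-t)\,\rho^\theta(t,j)\,dt,
\]
where $I$ runs over the intervals on the $j$th half-line, shows that $\sigma_{\theta_k}\to\sigma_\theta$ pointwise. Here the number of nonzero summands is bounded independently of $k$. The bound in \eqref{eq:atoms} gives convergence in $L^1(\Omega)$. By \eqref{eq:Kbound}, $\Lambda\theta_k\to\Lambda\theta$ in norm, which proves the claim.

The Schauder--Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point \cite[Theorem 5.28]{Rudin}. Let $\theta$ be a fixed point of $\Lambda$. By Theorem~\ref{thm:criterion}(1), \eqref{eq:spread} and \eqref{eq:atoms}, the function
\[
 G_\theta-\Lc(\rho^\theta)+D_0-\Lc(\delta)+\Lc(\Delta\omega\theta)
 =G_\theta+D_0-\Lc(\rho_M)
\]
has weight $1/2$. The equality is \eqref{eq:rhotheta}. Adding \eqref{eq:background} cancels the remaining density. Adding also $(M+2)\Theta$ cancels the constant term $-M-2$. We conclude that $v+D_0+G$ has weight $1/2$, where
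\[
 G=Me_{p_*}+G_\theta+e_{(0,1)}+e_{(0,-1)}+(M+2)(\Theta-1).
\]
This series has nonnegative integer coefficients and is supported in $x\ge-A/2$.
\end{proof}

\subsection{The partition functions}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Corollary~\ref{cor:series}, choose a nonzero integral series $F$ of weight zero and polynomial growth, supported in $x\ge\max(T,1)$. Then $D=|\eta|^2F=\sum_pa_pe_p$ is integral, has weight $1/2$ and polynomial growth, and is supported in the same region. Apply Proposition~\ref{prop:contain} to $D_0=K\sum_p|a_p|e_p$, and put
\[
 Z_k=\frac{v+D_0+G+kD}{|\eta|^2}\qquad(1\le k\le K).
\]
Each $Z_k$ is $\Gamma$-invariant. The series $D_0+G+kD$ has nonnegative integer coefficients and is supported in $x\ge-A/2$. Hence $Z_k$ is a compact unitary partition function whose nonvacuum primaries have twist at least $A$. The functions $Z_k$ are distinct because $Z_k-Z_l=(k-l)F$. Their multiplicities differ only on the support of $D$, where the twist $2(x+A)$ exceeds $T$.
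\end{proof}

\section{Unbounded twist thresholds}\label{sec:unbounded}
We now prove that agreement at large spin in every bounded twist range forces equality. Together with Section~\ref{sec:unitary}, this determines the nondecreasing thresholds for which determinacy holds.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $Z$ and $Z'$ satisfy the hypothesis, and write $|\eta|^2(Z-Z')=\sum_pa_pe_p$. A primary of weights $(h,\bh)$ contributes at most four terms $\pm e_p$, all with $m\ge h-A$ and $\bm\ge\bh-A$. Therefore, for every $T$, only finitely many nonzero terms have $m\le T$ or $\bm\le T$.

For $0<\varepsilon\le1$, positivity and modular invariance give
\[
 \sum N(h,\bh)e^{-\varepsilon(h+\bh)}\le Z\Bigl(\frac{i\varepsilon}{2\pi}\Bigr)
 =Z\Bigl(\frac{2\pi i}{\varepsilon}\Bigr)=e^{O(1/\varepsilon)},
\]
and similarly for $Z'$. Hence there is a constant $b$ such that
\begin{equation}\label{eq:cardy}
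 \sum_p|a_p|e^{-\varepsilon\Delta}\le e^{b/\varepsilon}\qquad(0<\varepsilon\le1).
\end{equation}

The function $f(\beta,\beta')=\sum_pa_pe^{-\beta m-\beta'\bm}$ is holomorphic for $\operatorname{Re}\beta,\operatorname{Re}\beta'>0$. It satisfies
\begin{equation}\label{eq:functional}
 f\Bigl(\frac{4\pi^2}\beta,\frac{4\pi^2}{\beta'}\Bigr)=\frac{\sqrt{\beta}\sqrt{\beta'}}{2\pi}\,f(\beta,\beta').
\end{equation}
For $\beta'=\bar\beta$ this is the transformation law of weight $1/2$ under $\tau\mapsto-1/\tau$. The general case follows by analytic continuation.

Suppose that some nonzero term has $m=m_0\ne0$. There are only countably many exponents. We may therefore choose $\lambda>0$ such that, with $\mu=4\pi^2/\lambda$, no nonzero term has $\mu\bm=m_0$. Put $\beta'=\lambda/\beta$, and let $\beta\to+\infty$. For $m>T$ and $\beta>\beta'$ we have
\[
 e^{-\beta m-\beta'\bm}\le e^{-(\beta-\beta')T}e^{-\beta'\Delta}.
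\]
This inequality, its counterpart for $\bm$, and \eqref{eq:cardy} give
\begin{align*}
 f(\beta,\lambda/\beta)&=\sum_{m\le T}a_pe^{-m\beta}e^{-\lambda\bm/\beta}+O_T\bigl(e^{-(T-b/\lambda)\beta}\bigr),\\
 f(4\pi^2/\beta,\mu\beta)&=\sum_{\bm\le T}a_pe^{-\mu\bm\beta}e^{-4\pi^2m/\beta}+O_T\bigl(e^{-(\mu T-b/4\pi^2)\beta}\bigr).
\end{align*}
Both sums are finite.

Take $T\ge m_0$ so large that both $T-b/\lambda$ and $\mu T-b/4\pi^2$ exceed $m_0$. Equation \eqref{eq:functional} then gives
\[
 \sum_we^{-w\beta}\varphi_w(1/\beta)=O(e^{-w_1\beta})\qquad\text{for some }w_1>m_0,
\]
where the sum is over finitely many distinct real numbers $w$ and each $\varphi_w$ is entire. By the choice of $\lambda$,
\[
 \varphi_{m_0}(z)=\frac{\sqrt\lambda}{2\pi}\sum_{m=m_0}a_pe^{-\lambda\bm z},
\]
which is not identically zero. Let $w\le m_0$ be the least index with $\varphi_w\ne0$. The left side is asymptotic to a nonzero multiple of $\beta^{-k}e^{-w\beta}$ for some $k\ge0$. This contradicts $w_1>m_0$.

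Thus every nonzero term has $m=0$. Interchanging $\beta$ and $\beta'$ shows that it also has $\bm=0$. Hence $f$ is constant, and \eqref{eq:functional} forces $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
If $g$ is bounded, apply part (2) with $T=\sup g$ and $K=2$. Suppose that $g$ is unbounded and that two partition functions agree in the stated region. A pair $(h,\bh)$ of twist at most $T$ at which they differ has $g(|h-\bh|)<T$. Its spin, and hence $h+\bh$, is bounded in terms of $T$. By discreteness there are only finitely many such pairs, so part (3) applies.
\end{proof}

\section{Further questions}\label{sec:questions}
We close with the limits of the preceding results and two problems that they leave open.

Theorem~\ref{thm:main} shows that modular invariance, unitarity, discreteness and integrality do not imply determinacy at any constant twist threshold. The construction imposes no crossing equations and no conditions in higher genus. We do not know whether two actual conformal field theories can have the same primaries of twist at most $c/12$ and different partition functions. By \cite{KP}, they cannot both be rational. By part (2), a proof that no such pair exists must use more than the torus partition function.

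In Section~\ref{sec:unitary}, the spectrum $Z_k$ is built to contain the support of the perturbation. It remains to decide whether a prescribed partition function, for example that of an irrational Narain theory, admits a second compact unitary partition function with the same primaries below a given twist.

\end{document}
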